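\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F_q}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Counting block companion Singer cycles with one cyclic vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghorpade and Ram counted the block companion matrices over $\F$ with $2\times2$ blocks and a given irreducible characteristic polynomial. Their conjectured formula for $m\times m$ blocks was proved by Chen and Tseng. We give a self-contained proof for all $m$ in about a page. Apply a random matrix of the transposed shape repeatedly to one fixed vector. The resulting sequence spans the whole space if and only if it passes $m-1$ tests, and the $j$th test is failed with probability $q^{j-m}$. Given that it spans, the characteristic polynomial is uniformly distributed.
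\end{abstract}

\maketitle

\section{Introduction}

Fix a prime power $q$ and positive integers $m,n$, and put $d=mn$. A \emph{block companion matrix} is a $d\times d$ matrix over $\F$ of the form
\[
T=\begin{pmatrix}
0&\cdots&0&C_0\\
I_m&&&C_1\\
&\ddots&&\vdots\\
&&I_m&C_{n-1}
\end{pmatrix},
\]
where the $m\times m$ blocks $C_i$ are arbitrary. A \emph{Singer cycle} is an element of order $q^d-1$ in $\mathrm{GL}_d(\F)$. Write $\chi_T=\det(XI-T)$.

\begin{theorem}\label{main}
For every monic irreducible $f\in\F[X]$ of degree $d$, the number of block companion matrices $T$ with $\chi_T=f$ is
\[
M=q^{m(m-1)(n-1)}\prod_{j=1}^{m-1}(q^m-q^j).
\]
\end{theorem}

\begin{corollary}\label{singer}
Every primitive polynomial of degree $d$ is the characteristic polynomial of exactly $M$ block companion Singer cycles. The number of block companion Singer cycles, and the number of block companion matrices with irreducible characteristic polynomial, are respectively
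\[
\frac{\phi(q^d-1)}{d}\,M
\qquad\text{and}\qquad
\frac{M}{d}\sum_{k\mid d}\mu(d/k)\,q^k .
\]
\end{corollary}

For $m=2$ we have $M=q^{2n-1}(q-1)$, and these two statements together are the main theorem of Ghorpade and Ram \cite[Theorem~4.4]{GR}. For general $m$ they contain Conjectures 1.1, 2.3 and 2.4 of \cite{GR}, which grew out of \cite{ZHH,GHK}. Theorem~\ref{main} also answers Niederreiter's question \cite{N} on splitting subspaces (Corollary~\ref{split}).

\subsection*{Previous proofs}
The proof for $m=2$ in \cite{GR} passes from matrices to special bases of $\mathbb F_{q^{2n}}$ by a centralizer computation, and from these to reduced fractions of polynomials. It then uses Benjamin and Bennett's count of coprime pairs \cite{BB}. The later account \cite{GR2} follows the same route and counts the coprime pairs by a recurrence on the degree of the gcd. For general $m$ the following are known.
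\begin{itemize}
\item Chen and Tseng \cite{CT} proved the splitting subspace formula by solving a recurrence with the help of $q$-binomial identities. It later emerged (see \cite{R1}) that the formula also follows from a theorem of Bender, Coley, Robbins and Rumsey \cite{BCRR}, proved by M\"obius inversion on the lattice of subspaces.
\item Krishnaswamy and Pillai \cite{KP} gave an elementary proof for primitive $f$. They translate the problem into one on multisequences and generalize it to unequal numbers of shifts of the components. They then prove a recurrence linking primitive polynomials of successive degrees.
\item Arora, Ram and Venkateswarlu \cite{ARV} gave a shorter proof of Theorem~\ref{main}. It uses a count of coprime tuples of polynomials, Brunovsk\'y's canonical form, the reduction of a polynomial matrix, and Wimmer's completion theorem. Ram's proof \cite{R1} of the theorem of \cite{BCRR} builds on it.
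\item Ram \cite{R2} recently treated arbitrary characteristic polynomials, using Hall--Littlewood and $q$-Whittaker functions.
\end{itemize}

\subsection*{What is new}
The formulas are known, and the contribution is the proof in Section~\ref{proof}. It counts the matrices directly. It needs no translation to bases or sequences, no centralizer, no count of coprime polynomials, no canonical form, no recurrence in the size of the matrix and no $q$-binomial identity. Irreducibility is used in a single sentence.

Of its two steps, Lemma~\ref{uniform} is the classical single-input pole placement theorem of control theory, which we reprove. A uniqueness statement of this kind also finishes the proof in \cite{ARV}, where it comes from Wimmer's theorem, and a cyclic-vector version is used in \cite{KM} for a different counting problem.

The step that I believe to be new is the direct proof of Lemma~\ref{cyclic}. That the probability in this lemma is positive is Heymann's lemma \cite{He}, which Hautus \cite{Ha} proved by constructing the sequence $e,Ae,A^2e,\dots$ one vector at a time. We run that construction at random, and observe that following a single dimension gives the exact probability.

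\section{Proof of Theorem \ref{main}}\label{proof}

Transposition preserves $\chi_T$, so we count transposes. These form the set $\mathcal A$ of $d\times d$ matrices whose first $d-m$ rows are $(\,0\mid I_{d-m})$ and whose last $m$ rows are arbitrary.

Let $V=\F^d$ have standard basis $e_1,\dots,e_d$, and let $U$ be the span of the last $m$ basis vectors. If $N\in\mathcal A$ is the matrix whose last $m$ rows are zero, then
\[
\mathcal A=N+\Hom(V,U),\qquad |\mathcal A|=q^{md}.
\]
Every $A\in\mathcal A$ satisfies $Ae_i\in e_{i-m}+U$ for $i>m$. Hence
\begin{equation}\label{gen}
\text{the only $A$-invariant subspace containing $U$ is $V$.}
\end{equation}
Put $e=e_d\in U$. Call $A\in\mathcal A$ \emph{good} if $e,Ae,A^2e,\dots$ span $V$, that is, if no proper $A$-invariant subspace contains $e$.

\begin{lemma}\label{cyclic}
A uniformly random $A\in\mathcal A$ is good with probability $\prod_{j=1}^{m-1}(1-q^{j-m})$.
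\end{lemma}

\begin{proof}
Reveal $v_1=e$, $v_2=Av_1$, $v_3=Av_2,\dots$ one at a time. Let $S$ be the span of the vectors revealed so far, and call
\[
j=\dim(S\cap U)=\dim S+m-\dim(S+U)
\]
the \emph{level}. It starts at $1$. If it reaches $m$, we stop: $A$ is good by \eqref{gen}. If before that a new vector falls in $S$, we stop and \emph{fail}: $S$ is a proper invariant subspace, so $A$ is not good.

Suppose that $v_1,\dots,v_t$ have been revealed and we have not stopped. These vectors are linearly independent, and all we have learned about the uniformly random linear map $A-N\colon V\to U$ is its values at $v_1,\dots,v_{t-1}$. So $v_{t+1}=Av_t$ is uniformly distributed on the coset $Nv_t+U$. There are two cases.
\begin{enumerate}
\item[(a)] \emph{The coset misses $S$.} Then $v_{t+1}\notin S+U$. We cannot fail, and the level stays the same.
\item[(b)] \emph{The coset meets $S$.} The intersection is a coset of $S\cap U$, so we fail with probability $q^j/q^m$. Otherwise $v_{t+1}\in(S+U)\setminus S$, and the level rises by one.
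\end{enumerate}
Case (a) increases $\dim S$, so it cannot repeat forever. Thus at each level $j<m$ that we reach, case (b) occurs exactly once, and we go on to level $j+1$ with conditional probability $1-q^{j-m}$. Multiply over $j=1,\dots,m-1$.
\end{proof}

\begin{lemma}\label{uniform}
Each of the $q^d$ monic polynomials of degree $d$ is the characteristic polynomial of the same number of good matrices.
\end{lemma}

\begin{proof}
Changing the last row of $A$ replaces $A$ by $A+er$, where $r$ is a row vector. This does not change which subspaces containing $e$ are invariant. So the good matrices fall into classes of size $q^d$, the members of a class differing only in the last row.

For a column $x$ and a row $r$ we have $\det(I-xr)=1-rx$. Expanding formally in powers of $X^{-1}$, we get
\[
\frac{\chi_{A+er}}{\chi_A}=1-r(XI-A)^{-1}e=1-\sum_{k\ge0}(rA^ke)\,X^{-k-1}.
\]
If $A$ is good, the right side equals $1$ only for $r=0$. So the $q^d$ members of a class have distinct characteristic polynomials, and each monic polynomial of degree $d$ occurs exactly once in each class.
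\end{proof}

If $\chi_A=f$ is irreducible, then $A$ is good, because a proper nonzero invariant subspace would give a proper factor of $f$. By the two lemmas, the number of such $A$ is
\[
\frac{q^{md}}{q^d}\prod_{j=1}^{m-1}(1-q^{j-m})
=q^{(m-1)(d-m)}\prod_{j=1}^{m-1}(q^m-q^j)=M .
\]
This proves Theorem~\ref{main}. \qed

\medskip
In the case $m=2$ of \cite{GR} there is just one step at which failure is possible, and it has probability $1/q$. The whole computation is then
\[
q^{4n}\cdot\Bigl(1-\frac1q\Bigr)\cdot q^{-2n}=q^{2n-1}(q-1).
\]

\section{Singer cycles and splitting subspaces}

The deductions in this section are standard (compare \cite{GHK,GR}). We include them for completeness.

\begin{proof}[Proof of Corollary \ref{singer}]
Recall that a primitive polynomial of degree $d$ is the minimal polynomial of a generator of $\mathbb F_{q^d}^*$. We check that $T$ is a Singer cycle if and only if $\chi_T$ is primitive.

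If $\chi_T$ is primitive, then $\F[T]\cong\F[X]/(\chi_T)$ with $T$ corresponding to $X$, so $T$ has order $q^d-1$. Conversely, let $T$ have order $q^d-1$. The algebra $\F[T]$ has at most $q^d$ elements, and it contains $0$ and $q^d-1$ invertible powers of $T$. So it is a field of order $q^d$ whose multiplicative group is generated by $T$. The minimal polynomial of $T$ is therefore primitive of degree $d$, and it equals $\chi_T$.

There are $\phi(q^d-1)/d$ primitive polynomials and $\frac1d\sum_{k\mid d}\mu(d/k)q^k$ monic irreducible polynomials of degree $d$ \cite[Chapter~3]{LN}. Apply Theorem~\ref{main} to each of them.
\end{proof}

\begin{corollary}\label{split}
Let $K=\F(\alpha)$ have degree $d=mn$ over $\F$. The number of $m$-dimensional $\F$-subspaces $W$ with $K=W\oplus\alpha W\oplus\dots\oplus\alpha^{n-1}W$ is
\[
\frac{q^{mn}-1}{q^m-1}\,q^{m(m-1)(n-1)}.
\]
\end{corollary}

\begin{proof}
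Let $s$ be this number and let $f$ be the minimal polynomial of $\alpha$. We count in two ways the $\F$-isomorphisms $g\colon V\to K$ for which $g^{-1}\alpha g$ is a block companion matrix.

The condition says that $g(e_{i+m})=\alpha g(e_i)$ for $i\le d-m$. So $g$ amounts to a subspace $W$ as above together with an ordered basis $g(e_1),\dots,g(e_m)$ of $W$.

On the other hand, $g^{-1}\alpha g$ has characteristic polynomial $f$. Each block companion $T$ with $\chi_T=f$ makes $V$ a one-dimensional $K$-space on which $\alpha$ acts as $T$. The maps $g$ with $g^{-1}\alpha g=T$ are then the $q^d-1$ isomorphisms of $K$-spaces $V\to K$. Hence
\[
s\prod_{j=0}^{m-1}(q^m-q^j)=(q^d-1)M. \qedhere
\]
\end{proof}

\section{Scope of the argument}

Section~\ref{proof} used the block companion shape only to obtain \eqref{gen}, and irreducibility only to see that $A$ is good. It therefore proves the following.

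\begin{theorem}\label{general}
Let $N$ be any linear operator on $V=\F^d$. Let $U$ be a subspace of dimension $m\ge1$, with $m$ not necessarily dividing $d$, such that $U+NU+N^2U+\dots=V$. Fix $0\ne e\in U$. For every monic $f$ of degree $d$, exactly
\[
\prod_{i=1}^{m-1}(q^d-q^{d-i})
\]
operators $A\in N+\Hom(V,U)$ have $\chi_A=f$ and have $e$ as a cyclic vector. If $f$ is irreducible, the condition on $e$ is automatic.
\end{theorem}

\begin{proof}
A subspace containing $U$ is $A$-invariant if and only if it is $N$-invariant, so \eqref{gen} holds. The proofs of Lemmas~\ref{cyclic} and~\ref{uniform} now apply, the classes being the sets $\{A+er: r\in V^*\}$. They give the count $q^{(m-1)d}\prod_{j=1}^{m-1}(1-q^{j-m})$, which is the stated product.
\end{proof}

After transposition, the irreducible case is Ram's count of the extensions of a simple partial linear map \cite[Lemma~2.7]{R1}. That count was obtained there from the main lemma of \cite{ARV} and Wimmer's theorem.

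\end{document}
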